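\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsthm,fullpage}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}

\newcommand{\SA}{\mathrm{SA}}
\newcommand{\LF}{\mathrm{LF}}
\newcommand{\off}{\mathrm{off}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cK}{\mathcal{K}}

\begin{document}

\title{Wheeler maps in optimal space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A Wheeler map indexes a text $T[1..n]$ whose characters carry tags, typically vertices of a pangenome graph, so that after reading a pattern $P[1..m]$ it can list the distinct tags at which any $P[i..j]$ occurs. Known Wheeler maps use space that grows with the number $t$ of runs in the tag array, and $t$ can be $\Omega(n)$ even when the text and its tags are very compressible. We remove the dependence on $t$. Let $\delta$ be the substring complexity of the sequence of (character, tag) pairs. We give an index of $O(\delta\log(n/\delta))$ words that preprocesses $P$ in $O(m\log n)$ time and then, given $i$ and $j$, lists the distinct walks that spell $P[i..j]$ and are followed by some haplotype, in $O(\log^{1+\epsilon}n)$ time per walk. The graph is arbitrary, and the space is worst-case optimal even for storing the text alone. In deterministic graphs these walks correspond one to one to the tags, so we obtain a Wheeler map with optimal space and polylogarithmic time per tag. With a polylogarithmic factor more space, we can report $\ell$ walks in $O(\log n+\ell)$ time, and the $k$ tags of $P[i..j]$ under any tagging in $O(k(j-i+1)\log n)$ time.
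\end{abstract}

\section{Introduction}
\label{sec:introduction}

Comparing every sequenced individual against one reference genome works best for the people who happen to resemble that reference. Pangenomes are meant to remove this bias. The human pangenome~\cite{hprc} comes as a graph together with a set of haplotypes, each of which is a walk in the graph. To align a read we look for \emph{seeds}, substrings of the read that occur exactly in some haplotype, and extend each seed from the places in the graph where it occurs. As the haplotypes come to number in the thousands, we would like the index to grow only with the new variation they bring, and the time spent on a seed to grow only with its number of distinct places.

Neither standard approach gives us this. Indexing the graph, as with Wheeler graphs~\cite{wheelergraphs}, restricts its shape and admits chimeric matches, which follow no haplotype. Indexing the haplotypes as strings~\cite{gnp,knp} is exact and takes little space, but reports a seed once for every haplotype that contains it. The GBWT~\cite{gbwt} searches the haplotypes for a walk, but must be given the walk's vertices and not just the string it spells.

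Bal\'a\v{z} et al.~\cite{wheelermaps} proposed \emph{Wheeler maps} to get the best of both approaches. They concatenate the haplotypes into a text $T[1..n]$, tag each character with its vertex, and list the tags in suffix-array order to form the \emph{tag array}. If $T$ has a straight-line program (SLP) with $g$ rules, its Burrows--Wheeler Transform (BWT) has $r$ runs and the tag array has $t$ runs, then their structure takes $O(g+r+t)$ words. It preprocesses $P[1..m]$ in $O(m\log n)$ time and then lists the $k$ distinct tags on the first characters of the occurrences of any $P[i..j]$ in $O(k)$ time. They left open how to compress tag arrays and when $t$ can be proved small.

Later work has kept the tag array at the center. Gagie~\cite{tagarrays} discussed which properties give compressible tag arrays, and Eskandar, Paten and Sir\'en~\cite{eskandar} built them for human pangenome graphs. Olbrich and Ohlebusch~\cite{olbrich} tagged characters with alignment columns and stored the labels of only a sample of the runs, while still recording where every run starts. Gagie and Navarro~\cite{taxonomic} bounded $t$ by how often suffixes with long common prefixes have different tags, and grammar-compressed the runs of taxonomic tag arrays; their queries scan all the runs in a BWT interval.

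The trouble is that $t$ does not measure how much information a pangenome contains. If a segment is duplicated, then the suffixes starting in its two copies can alternate in lexicographic order, and the tags alternate with them. Every new haplotype can then add as many runs as the segment has characters, even though it takes only a few words to describe. One duplication is enough to make $t=\Omega(n)$ while $g+r=O(\sqrt n)$ (Lemma~\ref{lem:measures}).

We measure the input itself instead. Let $Z$ be the sequence of (character, tag) pairs, and let $\delta$ be its \emph{substring complexity}: the maximum over $\mu$ of the number of distinct length-$\mu$ substrings of $Z$, divided by $\mu$. If the haplotypes are spliced together from $s$ pieces in total, each a single edge or part of an earlier haplotype, then $\delta=O(s)$, whatever the graph. Also, $\delta\le r+t$ always. We call a substring of $Z$ whose characters spell $Q$ a \emph{lift} of $Q$. The lifts are the distinct non-chimeric occurrences of $Q$ in the graph, each counted once however many haplotypes follow it.

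\paragraph*{Our contribution.}
Our main result, Theorem~\ref{thm:main}, is an index of $O(\delta\log(n/\delta))$ words that preprocesses $P$ in $O(m\log n)$ time and then lists the $\ell$ lifts of any $P[i..j]$, together with its distinct tags, in $O(\ell\log^{1+\epsilon}n)$ time. It needs no assumption about the graph and never errs. No index can be asymptotically smaller in terms of $n$ and $\delta$, since this much space is needed just to encode the text~\cite{knp}. If the graph is deterministic, as in the running example of Bal\'a\v{z} et al., then $\ell=k$. To our knowledge this is the first Wheeler map that spends polylogarithmic time per tag on such graphs in space bounded by the compressed size of the pangenome. Compared with the original structure, it is at most a logarithmic factor larger and can be polynomially smaller; the price is a polylogarithmic factor in the query time.

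We also show that $O(\delta\log^5 n)$ words suffice to list the lifts in $O(\log n+\ell)$ time. In a nondeterministic graph $\ell$ can exceed $k$, and we do not achieve polylogarithmic time per tag. There we obtain $O(k(j-i+1)\log n)$ time, which does not depend on how many haplotypes or walks match, and we show that removing the dependence on $j-i$ would give a strong data structure for set disjointness.

Our faster structure adapts the interleaved LCP array of Gagie et al.~\cite{ilcp} and the grammar-compressed differential arrays of Gagie, Navarro and Prezza~\cite{gnp}. The optimal-space one borrows synchronizing sets from Kempa and Kociumaka~\cite{sync}, the counting of leftmost occurrences from work on $\delta$-bounded indexes~\cite{knp,collapsing}, and a document-listing technique from Sadakane~\cite{sadakane}. Contextual pattern matching~\cite{contextual} is similar in spirit, but groups occurrences by the characters around them. The new difficulty here is that a query reveals only the characters of a lift, so the lifts are scattered through any index of $Z$. In particular, a periodic query can have many aperiodic lifts, whose synchronizing positions it gives us no way to predict.

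\paragraph*{Roadmap.}
Section~\ref{sec:preliminaries} fixes notation and compares $\delta$ with $t$. Section~\ref{sec:dropping} gives the simple, faster structure. Sections~\ref{sec:listing} to~\ref{sec:periodic} develop the parts of the main result, which we assemble in Section~\ref{sec:optimal}. Section~\ref{sec:nondet} considers tags in nondeterministic graphs, and Section~\ref{sec:concl} lists some open problems.

\section{Preliminaries}
\label{sec:preliminaries}

We work in the word-RAM with $\Theta(\log n)$-bit words and measure space in words. Characters and tags are integers bounded by $n^{O(1)}$, the text ends with a unique smallest character, $\log x$ means $\max(1,\log_2x)$, and $0<\epsilon\le1$ is any constant. We take for granted the suffix array $\SA$ of $T$, whose indices we call \emph{rows}, the BWT, the LF-mapping and SLPs; see~\cite{gnp}. We write $S[a..b)$ for $S[a..b-1]$. A position $c$ also names the boundary just before $S[c]$, and the \emph{offset} of a boundary in a string is the number of symbols before it.

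\begin{definition}
The \emph{tagged text} $Z[1..n]$ has as $Z[x]$ the pair formed by $T[x]$ and its tag. The \emph{projection} of a string of pairs is the string of their characters. A \emph{lift} of $Q$ is a string that occurs in $Z$ and has projection $Q$. To \emph{report} a lift is to return the starting position of one of its occurrences.
\end{definition}

Throughout, $Q=P[i..j]$ is the query, $\mu$ is its length, $\ell$ is its number of lifts, and $k\le\ell$ is the number of distinct tags with which they start. For example, if two haplotypes spell \texttt{GAT} with tags $1,2,3$ and $1,4,5$, then $k=1$ and $\ell=2$. Our preprocessing lets us recognize in constant time the queries that do not occur in $T$, so we state bounds for $k\ge1$.

A tagging is \emph{deterministic} if $Z[x]$ and $T[x+1]$ determine $Z[x+1]$, except possibly when $T[x]$ separates two haplotypes; patterns contain no separators. This holds for walks in a graph in which no vertex has two equally labeled outgoing edges or, with labels on vertices, two equally labeled successors. A lift is then determined by $Q$ and its first tag, so $\ell=k$.

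\begin{theorem}[see Kociumaka, Navarro and Prezza~\cite{knp}]
\label{thm:knp}
Consider a string of length $n$ and substring complexity $\delta$.
\begin{enumerate}
\item If it can be parsed into $z$ phrases, each a single symbol or a copy of a substring starting earlier, then $\delta\le z$.
\item It can be stored in $O(\delta\log(n/\delta))$ words so that any symbol, and the Karp--Rabin fingerprint of any substring, can be computed in $O(\log n)$ time.
\item For every $n$ and integer $\delta\in[2..n]$, there is a family of such strings that needs $\Omega(\delta\log(n/\delta))$ words to be encoded.
\end{enumerate}
\end{theorem}

From now on $\delta$ refers to $Z$; the substring complexity of $T$ is no larger. We store the structure of part~2 for both $T$ and $Z$. We fix fingerprints with no collisions between equal-length substrings of $T$ or of $Z$, which a random base and a prime modulus $n^{O(1)}$ provide by a union bound. After $O(m)$ preprocessing, the fingerprint of any substring of $P$ is available in constant time. \emph{If $Q$ occurs in $T$, then comparing fingerprints of substrings of $Q$ and $T$ never gives a wrong answer.} All our dictionaries use perfect hashing.

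We use three more standard tools.
\begin{itemize}
\item For an array of length $N$, $O(N)$ bits suffice to find the position of the minimum (or maximum) of any range in constant time, without access to the array~\cite{fh}.
\item For a compact trie of $N$ strings of length at most $n$, $O(N)$ words suffice for \emph{weighted ancestor} queries in $O(\log\log n)$ time: given a string and $d$, find its highest ancestor of string depth at least $d$~\cite{alls}.
\item Given two orders on $N$ elements, a \emph{range tree} is a balanced binary tree over the second order, in which each node $v$ has the list $L_v$ of its elements sorted by the first order. With $O(N)$ words we can map a range of $L_v$ to the lists of $v$'s children in constant time, and retrieve any entry of $L_v$ in $O(\log^\epsilon N)$ time~\cite{clp}.
\end{itemize}

\begin{lemma}
\label{lem:measures}
We always have $\delta\le r+t$. There are deterministic taggings, from acyclic graphs, with $t=\Omega(n)$ and $\delta+g+r=O(\sqrt n)$.
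\end{lemma}

\begin{proof}
Mark a position $x$ if its row starts a run of the tag array, or if $x<n$ and the row of $x+1$ starts a run of the BWT. There are at most $r+t$ marks, and $n$ is marked. Let $\phi(x)$ be the position in the row preceding that of $x$. If $x$ is unmarked, then $Z[\phi(x)]=Z[x]$ and $\phi(x+1)=\phi(x)+1$. Thus an occurrence that contains no mark has a copy starting in an earlier row. Every substring of $Z$ therefore has an occurrence containing a mark, so at most $(r+t)\mu$ have length $\mu$.

For the second claim, let $W$ consist of $L$ distinct letters and let the $h$th of $L$ haplotypes be $Wx_hWx_h\#$, where $x_h$ is a new letter. Tag each character with its position in its haplotype. Then $n=\Theta(L^2)$, and $g$ and $\delta$ are $O(L)$. For $u\ge2$, the suffixes starting with $W[u]$ are all preceded by $W[u-1]$, and there are $O(L)$ other suffixes, so $r=O(L)$. For every $u$ and $h$, the two suffixes starting with $W[u..L]\,x_h$ are in adjacent rows and have different tags, so $t\ge L^2$.
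\end{proof}

\section{Dropping the tag array}
\label{sec:dropping}

We first show that $t$ can be avoided if we allow polylogarithmic factors in the space. The idea is to compute longest common prefixes in $Z$ but arrange them in the suffix order of $T$.

Let $H[x]$ be the length of the longest common prefix of $Z[x..n]$ and the lexicographically preceding suffix of $Z$, or $0$ if there is none, and let $V[q]=H[\SA[q]]$. Among the occurrences $x$ of a length-$\mu$ substring of $Z$, exactly one has $H[x]<\mu$, namely the one starting the smallest suffix. Hence the rows $q$ in the BWT interval of $Q$ with $V[q]<\mu$ correspond one to one to the lifts of $Q$.

\begin{lemma}
\label{lem:threshold}
With $O(\delta\log^5n)$ words we can, given an interval of rows and a threshold, list $\SA[q]$ for the $\ell$ rows $q$ in the interval whose values $V[q]$ are below the threshold, in $O(\log n+\ell)$ time.
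\end{lemma}

\begin{proof}
Let $D[q]=(V[q]-V[q-1],\ \SA[q]-\SA[q-1])$, with $V[0]=\SA[0]=0$. Mark row $q$ if it starts a run in the BWT of $T$, or if the row of $Z[\SA[q]..n]$ starts a run in the BWT of $Z$. Both transforms have $O(\delta\log^2n)$ runs~\cite{resolution}, which bounds the number of marks.

If $q$ is unmarked then $\SA[\LF(q)]=\SA[q]-1$, and $V[\LF(q)]=V[q]+1$ because $H[\SA[q]]$ is a reducible LCP value~\cite{plcp}. If none of the rows $u-1,\dots,v$ is marked, then $\LF$ maps them to consecutive rows, so $D[u..v]=D[\LF(u)..\LF(v)]$. As $\LF$ is a single cycle, repeating this leads to an occurrence of $D[u..v]$ that contains a marked row or the row after one. Those rows thus form a string attractor of $D$. An attractor of size $\gamma$ yields an SLP with $O(\gamma\log^2n)$ rules~\cite{attractors}, which can be given height $O(\log n)$ with a constant-factor increase in size~\cite{balancing}.

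Let $K=\lceil\log n\rceil$. For each symbol of this SLP we store the length and the sum of its expansion. We also store, sorted, the $K$ positions of the expansion whose prefix sums are smallest in the first component (all positions, if there are fewer), with their prefix sums. This takes $O(\delta\log^5n)$ words.

A query interval is covered by $O(\log n)$ nodes of the parse tree, and on the way to each we compute $V$ and $\SA$ for the row just before it. If a node has more than $K$ rows and the last one in its list qualifies, we recurse into both children. Otherwise all its qualifying rows are in its list, and we read them off. A node where we recurse contains at least $K$ answers, so there are at most $\ell/K$ such nodes at each depth and $O(\ell)$ overall.
\end{proof}

\begin{theorem}
\label{thm:fast}
For any tagged text there is a structure of $O(\delta\log^5n)$ words that preprocesses $P[1..m]$ in $O(m\log n)$ time and then, given $i$ and $j$, reports the $\ell$ lifts of $P[i..j]$ in $O(\log n+\ell)$ time.
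\end{theorem}

\begin{proof}
In $O(g+r)$ words and $O(m\log n)$ time we can find, for every $i$, the length of the longest prefix of $P[i..m]$ occurring in $T$ and the row of one of its occurrences~\cite[Sec.~3]{wheelermaps}. A suffix tree of $O(r\log(n/r))$ words returns the interval of the ancestor of that row at string depth $\mu$ in $O(\log n)$ time~\cite{gnp}. This is the BWT interval of $Q$, and we apply Lemma~\ref{lem:threshold} to it with threshold $\mu$. Both additional structures fit, since $r=O(\delta\log^2n)$ and we can take $g=O(\delta\log^2n)$~\cite{knp}.
\end{proof}

\section{Listing lifts across a cut}
\label{sec:listing}

To reach optimal space we must do without the BWT, whose number of runs can exceed $\delta\log(n/\delta)$~\cite{resolution}. Like grammar-based indexes~\cite{cekn}, we will split the query in two and search for the parts on either side of a few stored boundaries.

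\begin{definition}
An \emph{item} is a triple $(a,c,b)$ with $1\le a\le c\le b\le n+1$; we think of it as $Z[a..b)$ with a \emph{cut} at $c$. It \emph{covers} a string $X$ \emph{at offset} $d$, where $0\le d\le|X|$, if $X$ occurs in $Z$ at position $c-d$ and that occurrence lies within $[a..b)$.
\end{definition}

Many items may cover the same lift, and which ones do so depends on $d$ and $\mu$. We therefore need a form of colored range reporting in which the colors are chosen at query time.

\begin{lemma}
\label{lem:distinct}
Consider $N=O(n)$ elements in two orders, each element having a string of length at most $n$. There is an $O(N)$-word structure for the following queries. We are given $d\ge0$, an interval $I$ of the first order and an interval $J$ of the second. The strings in $I$ have length at least $d$, and $I$ is \emph{closed}: it contains every element whose string shares its first $d$ symbols with a string in $I$. If the strings in $I\cap J$ have $\kappa$ distinct prefixes of length $d$, we return one element of $I\cap J$ for each, in $O((\kappa+1)\log^{1+\epsilon}n)$ time. Finding just one element of $I\cap J$, if there is any, takes $O(\log n)$ time.
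\end{lemma}

\begin{proof}
Put two elements in the same class if their strings share their first $d$ symbols. A weighted ancestor query in the compact trie of the strings names an element's class by a trie node, and two scratch bits per trie node let us remember classes.

We build a range tree. Let $\lambda_v[h]$ be the length of the longest prefix that the string of $L_v[h]$ shares with the string of any earlier entry of $L_v$, with $\lambda_v[1]=-1$. We concatenate the arrays $\lambda_v$ on each level and keep only their range-minimum structures. These take $O(N\log N)$ bits in total, which is $O(N)$ words.

In $O(\log n)$ time we split $J$ into $O(\log n)$ nodes $v$ and map $I$ to a range of each $L_v$. Retrieving an entry from a nonempty range proves the last claim. Call an entry in the range a \emph{leader} if it is the leftmost of its class in the range. Since $I$ is closed, the leaders are exactly the entries with $\lambda_v<d$.

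We find them with Sadakane's recursion~\cite{sadakane}. To process a nonempty subrange, we retrieve its entry with minimum $\lambda_v$. If we have already seen that entry's class at $v$, we stop. Otherwise we report the entry and process the part to its left and then the part to its right. By induction, when we start on a subrange we have reported only leaders outside it, including all those to its left. If the subrange contains a leader, then its minimum is a leader, whose class is new. If not, then the leader of the minimum's class lies to the left of the subrange, and we correctly stop.

We thus make $O(\kappa+1)$ retrievals and weighted ancestor queries per node, each taking $O(\log^\epsilon n)$ time. We clear the first scratch bits after each node, and use the second ones to discard classes already reported at other nodes.
\end{proof}

\begin{lemma}
\label{lem:cut}
We can store $N=O(n)$ items in $O(N)$ additional words so that, given a query $Q$ that occurs in $T$ and an offset $d$, we report once each of the $\ell_d$ lifts of $Q$ that they cover at offset $d$, in $O((\ell_d+1)\log^{1+\epsilon}n)$ time. Reporting just one, if there is any, takes $O(\log n)$ time.
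\end{lemma}

\begin{proof}
The \emph{left string} of $(a,c,b)$ is the reverse of $Z[a..c)$, and its \emph{right string} is $Z[c..b)$. When the items are sorted by the projections of their left strings, those for which $T[a..c)$ ends with $Q[1..d]$ form an interval $I_1$. When they are sorted by the projections of their right strings, those for which $T[c..b)$ starts with $Q[d+1..\mu]$ form an interval $I_2$. An item covers a lift of $Q$ at offset $d$ if and only if it is in $I_1\cap I_2$.

We find each interval in $O(\log n)$ time in the compact trie of the corresponding projections. Each node stores its depth and the fingerprint of the substring of $T$ it represents, so we can test in constant time whether it is a prefix of the string sought. Searching a centroid decomposition of the trie, we find the deepest such node with $O(\log n)$ tests. The answer is that node, its child by the next character, or empty, and one fingerprint query on $T$ decides which.

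Equal strings have equal projections, so $I_1$ is closed for the left strings and length $d$, and $I_2$ is closed for the right strings and length $\mu-d$. We apply Lemma~\ref{lem:distinct} in two rounds. In the first we use the left strings, with $I=I_1$ and $J=I_2$, and obtain one item for each distinct length-$d$ prefix of a covered lift. For each such item, a weighted ancestor query gives the interval $J'$, in the order of the left strings themselves, of the items that agree with it on the $d$ pairs before the cut. In the second round we use the right strings, with $I=I_2$, $J=J'$ and length $\mu-d$. This gives one item, and so one position $c-d$, for each covered lift having that prefix. Every call in the second round returns something, so the time is as claimed.
\end{proof}

\section{Choosing the cuts}
\label{sec:choosing}

In this section and the next we fix a power of two $\tau\le n/3$ and consider only queries with $3\tau\le\mu<6\tau$. Our budget for this scale is $O(N_\tau)$ items, where $N_\tau=\min(\delta,n/\tau)$. We divide the positions into \emph{blocks} of length $\tau$ and call a block \emph{relevant} if it meets the leftmost occurrence of some substring of $Z$ shorter than $6\tau$.

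\begin{lemma}
\label{lem:blocks}
There are $O(N_\tau)$ relevant blocks.
\end{lemma}

\begin{proof}
There are $O(n/\tau)$ blocks in all. Consider a relevant block starting at $s$, other than the $O(1)$ blocks near the ends of $Z$. For each $y\in[s-7\tau..s-6\tau)$, the fragment $Z[y..y+14\tau)$ contains a leftmost occurrence, so it is a leftmost occurrence itself. Different blocks give different values $y$, so all these fragments are distinct strings. There are $\tau$ per block and at most $14\tau\delta$ in total.
\end{proof}

Call a string \emph{periodic} if it has length at least $\tau$ and smallest period at most $\tau/3$. By the Fine--Wilf theorem, two periodic fragments that overlap in at least $2\tau/3$ positions have the same smallest period, and their union is periodic. Hence every periodic fragment lies in a unique maximal one, its \emph{stretch}. Distinct stretches overlap in fewer than $2\tau/3$ positions, so each block meets $O(1)$ stretches.

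The \emph{root} of a periodic string with smallest period $p$ is the least rotation of its first $p$ symbols. The root is primitive, so all its occurrences in the string are congruent modulo $p$. The \emph{seams} are the boundaries, ends included, in that congruence class. A periodic fragment inherits its period, root and seams from its stretch.

The next lemma is a variant of the construction of synchronizing sets~\cite{sync}. A $q$-gram is a string of length $q$.

\begin{lemma}
\label{lem:sample}
For $S=T$ and for $S=Z$, we can declare some $2\tau$-grams \emph{sampled} so that
\begin{enumerate}
\item a substring of $S$ of length at least $3\tau$ contains a sampled gram if and only if it is not periodic; and
\item only $O(N_\tau)$ occurrences of sampled grams in $S$ start in relevant blocks.
\end{enumerate}
\end{lemma}

\begin{proof}
A \emph{break} is a $(\tau+1)$-gram that is not periodic but has a periodic prefix or suffix of length $\tau$. Order the $\tau$-grams uniformly at random. We sample a $2\tau$-gram if (i) it starts or ends with a break, or (ii) none of its $\tau$-grams is periodic and its first or last $\tau$-gram is the least of them.

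A periodic string clearly contains no sampled gram. Let $X$ be a string of length at least $3\tau$ that is not periodic. If $X$ has a periodic $\tau$-gram, then the stretch of that gram within $X$ is not all of $X$, so $X$ contains a break. The break extends within $X$, to the left or to the right, to a gram of type (i). Otherwise, take the least $\tau$-gram of $X[1..3\tau]$. It extends by $\tau$ symbols within $X[1..3\tau]$, in one direction or the other, to a gram of type (ii).

Breaks occur only at the ends of stretches, so $O(1)$ grams of type (i) start in each block. If a $2\tau$-gram has no periodic $\tau$-gram, then its first $\lfloor\tau/3\rfloor+1$ $\tau$-grams are distinct, so it is of type (ii) with probability at most $6/\tau$. The expected number of sampled occurrences per block is thus $O(1)$, and by Lemma~\ref{lem:blocks} some order satisfies the second claim.
\end{proof}

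A position is \emph{sampled} in $S$ if a sampled gram starts there. Let $\cA$ contain the item $(1,c,n+1)$ for each position $c$ that is sampled in $T$ and lies in a relevant block.

\begin{corollary}
\label{cor:aperiodic}
If $Q$ is not periodic and its first sampled gram has offset $d$, then $\cA$ covers every lift of $Q$ at offset $d$.
\end{corollary}

\begin{proof}
If a lift occurs first at $x$, then $x+d$ is sampled in $T$ and lies in a relevant block.
\end{proof}

A periodic query contains no sampled gram, so for it we must take the cuts from $Z$. For a substring $X$ of $Z$ with $3\tau\le|X|<6\tau$, let $\off(X)$ be the offset of its first seam if $X$ is periodic, and of its first sampled gram otherwise. In both cases $\off(X)\le|X|-2\tau$.

\begin{lemma}
\label{lem:canonical}
There is a set $\cK$ of $O(N_\tau)$ items that covers every such $X$ at offset $\off(X)$, and at no other offset $d\le|X|-2\tau$.
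\end{lemma}

\begin{proof}
For each position $c$ sampled in $Z$ and lying in a relevant block, we take $(c^-+1,c,n+1)$, where $c^-$ is the previous position sampled in $Z$, or $0$. For each stretch $Z[a..b)$ that meets a relevant block, with period $q$, and each of its first two seams $c$, we take $(\max(a,c-q+1),c,b)$. These are $O(N_\tau)$ items.

Let $X$ occur first at $x$, and let $c=x+\off(X)$. If $X$ is not periodic, then $c$ is sampled, lies in a relevant block and has $c^-<x$, so its item covers $X$. If $X$ is periodic and lies in the stretch $Z[a..b)$, then $x<a+q$, since otherwise $X$ would also occur at $x-q$. So $c$ is one of the first two seams, and $x>c-q$.

Conversely, suppose an item covers $X$ at an offset $d\le|X|-2\tau$. If the item is of the first kind, then $X$ has a sampled gram at offset $d$ and none earlier. If it is of the second kind, then $X$ is periodic with period $q$ and has a seam at offset $d<q$. Either way, $d=\off(X)$.
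\end{proof}

\section{Handling periodic queries}
\label{sec:periodic}

The lifts of a periodic query can have $\Theta(\tau)$ different values of $\off$, and the query does not tell us which ones arise. We cannot afford to try an offset unless it yields a lift. Our solution is to align the items with the seams of $T$, so that the useful offsets can be read from one staircase function per root.

Consider each $(a,c,b)\in\cK$ such that $c+2\tau\le b$ and $T[c..c+2\tau)$ is periodic. We shrink $[a..b)$ to its intersection with the stretch of $T$ containing $T[c..c+2\tau)$. Among the seams of that stretch, let $a'$ and $c'$ be the first at or after $a$ and $c$, respectively, and let $b'$ be the last at or before $b$. We add the items $(a,a',b)$ and $(a,b',b)$ to $\cA$, and put $(a',c',b')$ in a new set $\cB$. Both sets have $O(N_\tau)$ items.

Now let $Q$ be periodic, with smallest period $p$ and root $\rho$, and let $d_1$ and $d_2$ be the offsets of its first and last seams. We call an offset $d$ \emph{admissible} if it is a seam of $Q$ and $d<\mu-2\tau+p$.

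\begin{lemma}
\label{lem:periodic}
Each lift $X$ of $Q$ is covered by $\cA$ at offset $d_1$ or $d_2$, or by $\cB$ at an admissible offset. Moreover, $\cB$ covers $X$ at no more than three admissible offsets.
\end{lemma}

\begin{proof}
Take an item $(a,c,b)\in\cK$ covering $X$ at offset $\off(X)$, and let $x=c-\off(X)$. The fragment $T[x..x+\mu)=Q$ is periodic and contains $T[c..c+2\tau)$. So we considered this item above, and it still contains $[x..x+\mu)$ after shrinking. If $x<a'$, then $a'$ is the first seam at or after $x$, and $(a,a',b)$ covers $X$ at offset $d_1$. If $x+\mu>b'$, then symmetrically $(a,b',b)$ covers $X$ at offset $d_2$. Otherwise $(a',c',b')$ covers $X$ at the seam $c'-x<\off(X)+p$, which is admissible.

For the second claim, at most one admissible offset is less than $p$, and at most one is greater than $\mu-2\tau$. Suppose $(a',c',b')$ covers $X$ at any other admissible offset $d$. Then the item of $\cK$ from which it came covers $X$ at offset $d-(c'-c)$, which lies in $(d-p..d]\subseteq[0..\mu-2\tau]$. By Lemma~\ref{lem:canonical} this offset is $\off(X)$. Hence $d$ is the first seam of $Q$ at or after $\off(X)$, and is unique.
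\end{proof}

\begin{lemma}
\label{lem:offsets}
With $O(N_\tau)$ words we can, given $\mu$, $p$, $d_1$ and the fingerprint of $\rho$, list the admissible offsets at which $\cB$ covers some lift of $Q$, in $O(\log n)$ time plus constant time per offset.
\end{lemma}

\begin{proof}
We group the items of $\cB$ by the roots of their stretches, and keep the groups in a dictionary keyed by the roots' lengths and fingerprints. For an item $(a',c',b')$ with root $\rho$, let $\alpha=(c'-a')/p$ and $\beta=(b'-c')/p$, which are integers. If $d$ is a seam of $Q$, then an item covers a lift of $Q$ at offset $d$ if and only if it has root $\rho$, $\alpha p\ge d$ and $\beta p\ge\mu-d$. Indeed, two strings with the same root agree wherever they overlap once we align a seam of one with a seam of the other.

Write $y=\lceil d/p\rceil$ and $e=y+\lceil(\mu-d)/p\rceil$. As $d$ ranges over the admissible offsets, $y$ ranges over an interval of integers and $e$ does not change. Let $f(y)$ be the largest $\beta$ among the items of the group with $\alpha\ge y$, or $-\infty$ if there are none. We must list the values $y$ in the interval that satisfy
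\[y+f(y)\ \ge\ e\,.\]
The function $f$ does not depend on the query, and has at most one finite step per item. Within a step $y+f(y)$ is increasing, so the solutions form a suffix of the step. We store the steps in order, with a range-maximum structure on the values of $y+f(y)$ at their right ends. Binary search finds the steps that meet the interval, and we handle the first and last directly. Among the others, recursive range-maximum queries find those whose value is at least $e$ in constant time each, and every one of them contributes an offset.
\end{proof}

\section{Optimal-space reporting}
\label{sec:optimal}

We can now prove our main result.

\begin{theorem}
\label{thm:main}
For any tagged text of length $n$ and substring complexity $\delta$, and any constant $\epsilon>0$, there is a structure of $O(\delta\log(n/\delta))$ words that preprocesses $P[1..m]$ in $O(m\log n)$ time and then, given $i$ and $j$, reports the $\ell$ lifts of $P[i..j]$ and its distinct tags in $O(\ell\log^{1+\epsilon}n)$ time. The times are worst-case and the answers are always correct.
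\end{theorem}

\begin{proof}
\emph{The structure.} For $\mu\le2$ we store the at most $3\delta$ lifts in a dictionary keyed by their projections. For each power of two $\tau\le n/3$, we store the structures of Lemma~\ref{lem:cut} for $\cA$ and for $\cB$, and that of Lemma~\ref{lem:offsets}. We also store a dictionary of the fingerprints of the sampled grams that occur in $T$. Each such gram has a lift whose leftmost occurrence starts in a relevant block, so there are $O(N_\tau)$ of them. Together with the structures of Theorem~\ref{thm:knp}, the space is
\[O\Big(\delta\log(n/\delta)+\sum_\tau\min(\delta,n/\tau)\Big)=O(\delta\log(n/\delta))\,.\]

\emph{Preprocessing each scale.} For each scale $\tau\le m/3$, we look up every $2\tau$-gram of $P$ in the dictionary and record, for each position, the next one at which the lookup succeeds. We also divide $P$ into blocks of length $\tau$ and compute the smallest period of each and, if the block is periodic, its root and seams. With the standard linear-time algorithms for periods and least rotations, this takes $O(m)$ time per scale.

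\emph{Queries.} Suppose $Q$ occurs in $T$ and $3\tau\le\mu<6\tau$. The lookups for the grams inside $Q$ were then correct, so in constant time we find its first sampled gram or learn that it has none. In the first case, by Corollary~\ref{cor:aperiodic}, one query to $\cA$ reports all the lifts.

In the second case $Q$ is periodic, by Lemma~\ref{lem:sample}. It contains a whole block of $P$, from which we obtain $p$, $d_1$, $d_2$ and the fingerprint of $\rho$ in constant time. We query $\cA$ at $d_1$ and $d_2$, and $\cB$ at each offset listed by Lemma~\ref{lem:offsets}. By Lemma~\ref{lem:periodic}, every lift is reported at least once and at most five times. Every query to $\cB$ reports something, so the total time is $O(\ell\log^{1+\epsilon}n)$.

We remove repeated lifts by sorting their fingerprints in $Z$. We then extract the first tag of each lift and remove repeated tags by sorting. This takes $O(\ell\log n)$ time.

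\emph{Deciding which queries occur.} It remains to compute during preprocessing, for each $i$, the longest prefix of $P[i..m]$ that occurs in $T$. We slide over $P$ a window that is known to occur in $T$. We try to extend it by one character to the right and, when this fails, advance its left end (or both ends, if it is empty). This makes $O(m)$ attempts, each for a string $Q$ such that $Q[1..\mu-1]$ occurs in $T$.

For each attempt we run the query algorithm as though $Q$ occurred, asking for only one position $x$. If $Q$ does occur, this takes $O(\log n)$ time by Lemmas~\ref{lem:cut} and~\ref{lem:offsets}, since it suffices to try two offsets in $\cA$ and one in $\cB$. We reject if the algorithm fails or exceeds that time. Otherwise we accept if and only if $T[x..x+\mu-1)$ has the same fingerprint as $Q[1..\mu-1]$ and $T[x+\mu-1]=Q[\mu]$. That comparison is between two substrings of $T$, so it is exact, and we accept precisely when $Q$ occurs. All the attempts together take $O(m\log n)$ time.
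\end{proof}

Randomness is needed only to build the structure, which takes polynomial expected time, because each random choice can be checked and repeated until it is good.

\begin{corollary}
\label{cor:deterministic}
Every deterministic tagging has a Wheeler map of $O(\delta\log(n/\delta))$ words with $O(m\log n)$ preprocessing time and $O(k\log^{1+\epsilon}n)$ query time. This space is worst-case optimal in terms of $n$ and $\delta$, whatever the query time.
\end{corollary}

\begin{proof}
The upper bound is Theorem~\ref{thm:main} with $\ell=k$. For the lower bound, take the strings of part~3 of Theorem~\ref{thm:knp}, append the terminator and give all the characters the same tag. This tagging is deterministic, and $\delta$ grows by at most one. A Wheeler map tells us which patterns occur, so it determines the string.
\end{proof}

\section{Tags in nondeterministic graphs}
\label{sec:nondet}

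If many walks from one vertex spell the same string and we want only the tags, then listing the lifts is wasteful. We can bound the time in terms of $k$ and the length of the query instead.

\begin{theorem}
\label{thm:general}
For any tagged text and any $s\ge1$, there is a structure of $O(\delta\log^5n+\delta s\log n)$ words that preprocesses $P[1..m]$ in $O(m\log n)$ time and then returns the $k$ distinct tags of any $P[i..j]$ in $O(k\lceil(j-i+1)/s\rceil\log n)$ time.
\end{theorem}

\begin{proof}
We keep the structure of Theorem~\ref{thm:fast}. For each power of two $\lambda<2n$, call a row $q$ a \emph{representative} if $V[q]<\lambda$. There are at most $(\delta+1)\lambda$ representatives: one for each length-$\lambda$ substring of $Z$, and fewer than $\lambda$ for short suffixes. We partition the rows into $O(\delta s)$ intervals, called buckets, with at most $\lceil\lambda/s\rceil$ representatives each. As in Muthukrishnan's document listing~\cite{muthu}, let each representative point to the row of the previous representative with the same tag, or to $0$. We store only each bucket's endpoints and smallest pointer, with a range-minimum structure on the latter.

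Given $Q$, we choose $\lambda$ with $\lambda/2<\mu\le\lambda$ and find the BWT interval $[u..v]$ of $Q$. Every lift has a row there with $V[q]<\mu$, so every tag of $Q$ appears on a representative in $[u..v]$. The first such representative points below $u$, and no later one with that tag does. Therefore it suffices to scan the parts within $[u..v]$ of the buckets containing $u$ and $v$, and the buckets between them whose smallest pointer is less than $u$. There are at most $k$ of the latter, and range-minimum queries find them. Scanning a bucket with Lemma~\ref{lem:threshold} and extracting the tags takes $O(\lceil\lambda/s\rceil\log n)$ time. We remove repeated tags by sorting.
\end{proof}

Removing the dependence on $j-i$ would have consequences beyond stringology. In the \emph{set disjointness} problem we store sets of total size $N$ so as to tell whether two given ones intersect. The classical trade-off uses $O(N^2/K^2)$ space for query time $K\le\sqrt N$ (see~\cite{gklp}), which is $N^{3/2}$ space for $K=N^{1/4}$. We do not assume that this trade-off is optimal and we claim no lower bound. The following reduction shows only what a full solution must include.

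\begin{theorem}
\label{thm:reduction}
If all taggings have Wheeler maps with space $\delta n^{o(1)}$, preprocessing time $mn^{o(1)}$ and query time $(k+1)n^{o(1)}$, then set disjointness can be solved with space $N^{5/4+o(1)}$ and query time $N^{1/4+o(1)}$.
\end{theorem}

\begin{proof}
Let $K=\lceil N^{1/4}\rceil$. We store each set in a dictionary, which handles the queries involving a set of size at most $K$. Let $S_1,\dots,S_M$ be the other sets, so $M\le N/K$. We divide them into groups of at most $K$, and let $S_u$ be the $c(u)$th set in group $h(u)\ge1$.

For each $u$ and each $e\in S_u$ we create a haplotype $\mathtt{a}^M\mathtt{b}_{h(u)}\#$. Its $v$th $\mathtt{a}$ has tag $(v,c(u))$ if $e\in S_v$ and $(v,0)$ otherwise, and its last two characters have a fixed tag. We put first an extra haplotype $\mathtt{a}^M\mathtt{b}_0\#$ whose $v$th $\mathtt{a}$ has tag $(v,0)$. The first $M$ pairs of a haplotype depend only on $c(u)$ and $e$. The first time they appear, we can parse them by copying from the extra haplotype, with $O(1)$ phrases per set containing $e$; later they form a single phrase. Hence $\delta=O(KN)$, and $n=O(N^2)$.

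We build the Wheeler map, preprocess the pattern $P_h=\mathtt{a}^M\mathtt{b}_h$ for every group $h$, and save the results. The total space is $(KN+M\lceil M/K\rceil)N^{o(1)}=N^{5/4+o(1)}$. The query $P_{h(u)}[v..M+1]$ has at most $K+1$ tags, and $(v,c(u))$ is among them if and only if $S_u$ intersects $S_v$.
\end{proof}

\section{Discussion and future work}
\label{sec:concl}

We have shown that the non-chimeric occurrences of a seed in any pangenome graph can be listed in polylogarithmic time each, within the space needed in the worst case merely to store the pangenome. Thus no bound on $t$ is needed to guarantee a small index. Our results are theoretical, and a run-length compressed tag array will probably remain preferable where $t$ is close to $r$. Duplicated and low-complexity regions are the natural places to try the new structures first.

Several questions remain. One is whether constant time per lift is possible in optimal space. Another is whether, for arbitrary taggings and $\delta\log^{O(1)}n$ space, the product $k\mu$ in Theorem~\ref{thm:general} can be replaced by $k+\mu$; Theorem~\ref{thm:reduction} says nothing against this. We would also like to support the top-$k$ and frequency queries of Bal\'a\v{z} et al.\ without depending on $t$, and to build the index directly from compressed haplotypes in time close to its size.

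\end{document}
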